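\documentclass[1p]{elsarticle}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newproof{proof}{Proof}

\begin{document}
\begin{frontmatter}

\title{A short proof of the existence of the minimal speed in the
Belousov-Zhabotinsky system with spatiotemporal interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Has\'ik, Kopfov\'a, N\'ab\v{e}lkov\'a, Trofymchuk and Trofimchuk proved
that the speeds of monotone wavefronts in the monostable Belousov-Zhabotinsky system
with an arbitrary interaction kernel $K$ fill a half-line $[c_*,+\infty)$, where
$2\sqrt{1-r}\leq c_*\leq 2$. We give a short self-contained proof. It runs
Weinberger's recursion inside an invariant set which contains only two equilibria,
and it needs no lower solutions, no asymptotics of the profiles and no truncation
of $K$. We also recover their conditions for pulled and for pushed minimal
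wavefronts. In particular, $c_*\to2$ as the parameter $b\to+\infty$, now without
any continuity assumption on $K$.
\end{abstract}
\begin{keyword}
Belousov-Zhabotinsky reaction, nonlocal delay, minimal speed, upper solution\\
{\it 2010 Mathematics Subject Classification}: 34K12, 35C07, 35K57
\end{keyword}
\end{frontmatter}

\section{Admissible wave speeds in the Belousov-Zhabotinsky system}

\subsection{Introduction}
This note is concerned with the system
\begin{equation}\label{pde}
\begin{array}{l}
u_t=\Delta u+u\,(1-u-r\,K*v),\\
v_t=\Delta v-b\,uv,
\end{array}
\qquad r\in(0,1),\quad b>0,
\end{equation}
a nonlocal version of Murray's model \cite{Mur} of the Belousov-Zhabotinsky (BZ)
reaction. Here $K*v$ is a convolution in time and space. All that we require of its
kernel is
$$
K(s,y)\geq0,\qquad \iint K(s,y)\,dy\,ds=1,
$$
where double integrals are taken over $s\geq0$, $y\in\R$.

A wavefront with speed $c$ is a solution $(u,v)=(\phi,1-\psi)(\nu\cdot x+ct)$,
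$\|\nu\|=1$, whose profiles $\phi,\psi\in C^2(\R)$ satisfy
\begin{equation}\label{prof}
\left\{\begin{array}{l}
\phi''-c\phi'+\phi\,(1-r-\phi+r\,K\star_c\psi)=0,\\
\psi''-c\psi'+b\,\phi\,(1-\psi)=0,\\
\phi>0,\ \psi<1,\quad (\phi,\psi)(-\infty)=(0,0),\quad (\phi,\psi)(+\infty)=(1,1),
\end{array}\right.
\end{equation}
with
$$
(K\star_c\psi)(t)=\iint K(s,y)\,\psi(t-cs-y)\,dy\,ds .
$$
The wavefront is called monotone if $\phi$ and $\psi$ are non-decreasing.

For the local model and the model with a discrete delay, we refer to
\cite{Mur,TPT,Volp,WZ} and the references there. General kernels were treated by
Has\'ik, Kopfov\'a, N\'ab\v{e}lkov\'a, Trofymchuk and Trofimchuk \cite{HKNTT}.
Later, Yue and Ou \cite{YO} studied speed selection and the bistable case. In the
next two subsections we state the three theorems of \cite{HKNTT} on wave speeds and
explain how they will be proved. The literature is cited for attribution only: no
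result from it is used in the proofs.

\subsection{The minimal speed}
The central result of \cite{HKNTT} is Theorem 5 of that paper:

\begin{thm}\label{main}
Let $r\in(0,1)$ and $b>0$. There is a number $c_*=c_*(r,b,K)\in[2\sqrt{1-r},2]$
such that \eqref{pde} has a positive monotone wavefront with speed $c$ exactly when
$c\geq c_*$.
\end{thm}

In \cite{HKNTT}, wavefronts are obtained between an upper and a lower solution. To
be ordered, these must have compatible decay at $-\infty$, and most of the work goes
into arranging this. It takes the asymptotics of the profiles, an auxiliary boundary
value problem, two constructions of upper solutions with recursively defined
exponential corrections, and an approximation of $K$ by compactly supported kernels.

For scalar monostable problems, it is known that an upper solution alone produces a
wavefront. One iterates above a small obstacle and then lets the obstacle vanish.
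This recursion is due to Weinberger \cite{W} and was extended to systems by Li,
Weinberger and Lewis \cite{LWL}. We follow the form given to it by Yagisita
\cite[Proposition 2]{Y}, and apply it to the integral operator of Wu and Zou
\cite{WZ} (see \cite{Li} for a related use of integral systems).

What prevents a direct application to \eqref{prof} is the line of equilibria
$(0,q)$, cf.\ \cite[Section 1]{TPT}. A limit of approximate wavefronts might start
at a wrong point of this line. Such solutions do exist: for $c\geq2$, take
$\psi\equiv1$ and let $\phi$ be a KPP-Fisher front. Our observation is that the
inequality
\begin{equation}\label{cone}
\psi\leq M\phi,\qquad M:=\frac{1+b}{1-r},
\end{equation}
which excludes the equilibria $(0,q)$ with $q>0$, is preserved by the integral
operator for all $c$ and $K$. This follows from one algebraic identity
(Lemma \ref{inv}). Linear inequalities of this type were known as a priori estimates
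for wavefronts, see \cite[Theorem 6]{TPT} and \cite[Lemma 11]{HKNTT}, and polyhedral
regions were used for the local model in \cite{Volp}.

With \eqref{cone} at hand, the only upper solution that has to be written down is
$(e^t,1)$, and one compactness argument covers all speeds $c\geq c_*$, including
$c_*$. The complete proof is in Sections \ref{Slow} and \ref{Smain}.

\subsection{Pulled and pushed minimal wavefronts}
A wavefront with speed $c_*$ is called pulled if $c_*=2\sqrt{1-r}$, and pushed
otherwise. For $c\geq2\sqrt{1-r}$, let $\lambda>0$ be the smaller root of
$z^2-cz+1-r=0$ and put
$$
\kappa(r,c)=\iint K(s,y)e^{-\lambda(cs+y)}\,dy\,ds\in(0,+\infty].
$$
The next statement is \cite[Theorem 4]{HKNTT}. We prove it in Section \ref{Spull}.

\begin{thm}\label{pull}
If $c\geq2\sqrt{1-r}$ and $r+br\kappa(r,c)\leq1$, then \eqref{pde} has a positive
monotone wavefront with speed $c$.
\end{thm}

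Finally, \cite[Theorem 8]{HKNTT} identifies two causes of pushed wavefronts: large
$b$ (for continuous $K$) and a large spatial shift of $K$. Each is treated there by
its own compactness argument. In Section \ref{Spush} we deduce both from one explicit
inequality. This also removes the continuity assumption and gives a rate.

\begin{thm}\label{push}
Fix $r\in(0,1)$ and $K$, and let $K_a(s,y)=K(s,y+a)$. Then
$$
\lim_{b\to+\infty}c_*(r,b,K)=2,\qquad
\lim_{a\to+\infty}c_*(r,b,K_a)=2\quad\mbox{for each } b>0 .
$$
Hence minimal wavefronts are pushed for large $b$ and for large $a$. If
$\iint(s^2+y^2)K(s,y)\,dy\,ds$ is finite, then $2-c_*(r,b,K)=O((\ln b)^{-2})$ as
$b\to+\infty$.
\end{thm}

All proofs remain valid when $K(s,y)\,dy\,ds$ is replaced by a Borel probability
measure on $[0,+\infty)\times\R$. Thus they also cover the local and the delayed
models.

\section{A lower estimate for the speed}\label{Slow}
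The following lemma is an instance of Sturm's comparison argument.

\begin{lem}\label{sturm}
Let $(\phi,\psi)$ be a monotone wavefront with speed $c$, and let $\theta=1-\psi$.
Then $c\geq2\sqrt{1-r}$ and
\begin{equation}\label{st}
1-\frac{c^2}{4}\leq\frac{\pi^2}{\ell^2}+\phi(T)+r\,(K\star_c\theta)(T-\ell),
\qquad T\in\R,\ \ell>0 .
\end{equation}
\end{lem}
\begin{proof}
The positive function $z(t)=e^{-ct/2}\phi(t)$ solves $z''+Qz=0$, where
$Q=1-c^2/4-\phi-rK\star_c\theta$. If \eqref{st} fails, then by monotonicity
$Q>\pi^2/\ell^2$ on $[T-\ell,T]$. Multiplying the equation by
$\omega(t)=\sin(\pi(T-t)/\ell)$ and integrating by parts, we get the contradiction
$$
0=\frac{\pi}{\ell}\bigl(z(T-\ell)+z(T)\bigr)
+\int_{T-\ell}^{T}\Bigl(Q-\frac{\pi^2}{\ell^2}\Bigr)z\,\omega\,dt>0 .
$$
So \eqref{st} holds. Using $\theta\leq1$ and letting $T\to-\infty$,
$\ell\to+\infty$, we find that $c^2\geq4(1-r)$. Finally, $c>0$. Indeed, otherwise
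$\psi''=c\psi'-b\phi\theta<0$ on $\R$, which is impossible for a bounded function.
\qed
\end{proof}

\section{Proof of Theorem \ref{main}}\label{Smain}
Inequalities, maxima and minima of pairs are understood componentwise.

\medskip
\noindent(a) {\sf The integral operator and its invariant set.}

\noindent Set $\beta=b+2$. For a pair $w=(\phi,\psi)$ of non-decreasing functions
$\R\to[0,1]$, define $\mathcal F_c(w)=(f_1,f_2)$ by
$$
f_1=\phi\,(\beta+1-r-\phi+r\,K\star_c\psi),\qquad f_2=\beta\psi+b\,\phi\,(1-\psi).
$$
By the choice of $\beta$, these expressions are non-decreasing in each of the
quantities $\phi,\psi,K\star_c\psi\in[0,1]$. Hence $\mathcal F_c$ preserves order,
and $f_1,f_2$ are non-decreasing functions $\R\to[0,\beta]$. The differential
equations in \eqref{prof} read
$$
L_cw=\mathcal F_c(w),\qquad\mbox{where } L_cw:=-w''+cw'+\beta w .
$$
For any $c\in\R$, the Green function of $L_c$ is
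$$
G_c(t)=\frac{1}{2\gamma}\,e^{ct/2-\gamma|t|}>0,\qquad \gamma=\sqrt{\beta+c^2/4}.
$$
That is, $G_c*f\in C^2(\R)$ and $L_c(G_c*f)=f$ for bounded continuous $f$. Note that
$\int_\R G_c=1/\beta$ and $\int_\R|G_c'|=1/\gamma<1$. Therefore the operator
$$
\mathcal N_cw:=G_c*\mathcal F_c(w)
$$
preserves order and commutes with translations, and the components of $\mathcal N_cw$
are non-decreasing $\beta$-Lipschitz functions $\R\to[0,1]$. Its fixed points are
$C^2$-solutions of $L_cw=\mathcal F_c(w)$. With $M$ as in \eqref{cone}, let
$$
X=\{(\phi,\psi):\ \phi,\psi:\R\to[0,1]\mbox{ are non-decreasing and }
\psi\leq M\phi\}.
$$
This set is closed under translations, maxima and pointwise limits.

\begin{lem}\label{inv}
$\mathcal N_cX\subset X$ for every $c\in\R$.
\end{lem}
\begin{proof}
Let $(\phi,\psi)\in X$. Since $K\star_c\psi\geq0$ and $M(1-r)=1+b$,
\begin{align*}
Mf_1-f_2&\geq M\phi\,(\beta+1-r-\phi)-\beta\psi-b\,\phi\,(1-\psi)\\
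&=(\beta-\phi)(M\phi-\psi)+\phi\,(1-\psi+b\psi)\geq0 .
\end{align*}
Convolution with $G_c$ preserves this inequality. \qed
\end{proof}

\noindent(b) {\sf Upper solutions and the definition of $c_*$.}

\noindent By an {\it upper solution for the speed $c\in\R$} we mean a pair
$W=(\Phi,\Psi)$ of non-decreasing, possibly unbounded, $C^2$-functions on $\R$ such
that
$$
\Phi>0,\quad\Psi\geq0,\quad\Phi(-\infty)=0,\quad L_cW\geq\mathcal F_c(\widehat W),
\qquad\mbox{where }\widehat W:=\min\{W,(1,1)\}.
$$
Every monotone wavefront is an upper solution for its own speed. The pair $(e^t,1)$
is an upper solution for $c=2$, because $L_2(e^t,1)=((\beta+1)e^t,\beta)$, while
always $f_1\leq(\beta+1)\phi$ and $f_2\leq\beta$. Put
$$
c_*:=\inf\{c\in\R:\mbox{ there is an upper solution for the speed }c\}
\in[-\infty,2].
$$
Thus there are no monotone wavefronts with $c<c_*$.

Since $W$ is non-decreasing and $s\geq0$ in $K\star_c$, an increase of $c$ can only
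increase $L_cW$ and decrease $\mathcal F_c(\widehat W)$. Consequently, there is an
upper solution for every $c>c_*$.

\medskip
\noindent(c) {\sf Approximate fixed points.}

\begin{lem}\label{approx}
Let $c>c_*$ and $\epsilon\in(0,1]$. Then there is $w=(\phi,\psi)\in X$ such that
$$
\phi(0)=(1-r)/2,\qquad (0,0)\leq w-\mathcal N_cw\leq(\epsilon,0).
$$
\end{lem}
\begin{proof}
Take an upper solution $W=(\Phi,\Psi)$ for the speed $c$. We first check, by the
maximum principle, that $\mathcal N_c\widehat W\leq\widehat W$. Each component $z$ of
$W-\mathcal N_c\widehat W$ is of class $C^2$ and satisfies $z\geq-1$, $L_cz\geq0$.
For $\eta>0$, the function $z_\eta=z+\eta e^{ct/2}\cosh\gamma t$ tends to $+\infty$
as $t\to\pm\infty$, and $L_cz_\eta=L_cz\geq0$. At a point of its global minimum,
$\beta z_\eta\geq z_\eta''\geq0$. Letting $\eta\to0$, we get $z\geq0$. Hence
$\mathcal N_c\widehat W\leq\min\{W,(1,1)\}=\widehat W$.

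Now take the obstacle $h=(\min\{\epsilon,\Phi\},0)\in X$ and set
$$
w^0=h,\qquad w^{k+1}=\max\{h,\mathcal N_cw^k\}.
$$
By induction and Lemma \ref{inv}, $w^k\in X$ and $w^k\leq w^{k+1}\leq\widehat W$. By
monotone convergence, the pointwise limit $w=(\phi,\psi)\in X$ satisfies
$$
w=\max\{h,\mathcal N_cw\}\leq\widehat W .
$$
In particular, $w$ is continuous, $(0,0)\leq w-\mathcal N_cw\leq h\leq(\epsilon,0)$
and $0<\phi\leq\Phi$. Thus $\phi(-\infty)=0$ and $p:=\phi(+\infty)>0$. Letting
$t\to+\infty$ in the inequality $\phi\geq G_c*[\phi\,(\beta+1-r-\phi)]$, we obtain
$\beta p\geq p\,(\beta+1-r-p)$, that is, $p\geq1-r$. So $\phi$ takes the value
$(1-r)/2$, and a translate of $w$ has the required properties. \qed
\end{proof}

\noindent(d) {\sf Existence of a wavefront for every real $c\geq c_*$.}

\noindent Let $w_n=(\phi_n,\psi_n)$ be given by Lemma \ref{approx} for the speed
$c_n=c+1/n$ and $\epsilon=1/n$. The components of $\mathcal N_{c_n}w_n$ are
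$\beta$-Lipschitz, take values in $[0,1]$, and differ from those of $w_n$ by at most
$1/n$. By the Arzel\`a-Ascoli theorem, a subsequence of $w_n$ converges locally
uniformly to a continuous pair $w=(\phi,\psi)\in X$ with $\phi(0)=(1-r)/2$.

Along this subsequence, $\psi_n(t-c_ns-y)\to\psi(t-cs-y)$ for all $t,s,y$. By
dominated convergence, $\mathcal F_{c_n}(w_n)\to\mathcal F_c(w)$ pointwise. These
functions are uniformly bounded and $G_{c_n}\to G_c$ in $L^1(\R)$, so that
$$
w=\mathcal N_cw .
$$
Therefore $w$ solves the differential equations in \eqref{prof}. Letting
$t\to\pm\infty$ in the last identity, we see that each of the two limits
$(p,q)=w(\pm\infty)$ satisfies
$$
p\,(1-r-p+rq)=0,\qquad p\,(1-q)=0,\qquad 0\leq q\leq Mp .
$$
The only solutions are $(0,0)$ and $(1,1)$. As $0<\phi(0)<1$, it follows that
$w(-\infty)=(0,0)$ and $w(+\infty)=(1,1)$.

Both components of $\mathcal F_c(w)$ are then non-decreasing and non-constant. Since
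$G_c>0$, the functions $\phi,\psi$ are strictly increasing, and so
$0<\phi,\psi<1$. Thus $w$ is a positive monotone wavefront with speed $c$.

By Lemma \ref{sturm}, every real $c\geq c_*$ satisfies $c\geq2\sqrt{1-r}$. Hence
$c_*\in[2\sqrt{1-r},2]$, and Theorem \ref{main} is proved. \qed

\section{Proof of Theorem \ref{pull}}\label{Spull}
By Section \ref{Smain}, it suffices to find an upper solution for the speed $c$. Take
$\Phi=e^{\lambda t}$ and $\Psi=b\Phi/(1-r)$, so that $L_cW=(\beta+1-r)W$. Write
$\widehat W=(\widehat\Phi,\widehat\Psi)$. The hypothesis gives
$$
r\,K\star_c\widehat\Psi\leq\min\Bigl\{r,\ \frac{br\kappa(r,c)}{1-r}\,\Phi\Bigr\}
\leq\widehat\Phi .
$$
Consequently,
$\mathcal F_c(\widehat W)\leq\bigl((\beta+1-r)\Phi,\ \beta\Psi+b\Phi\bigr)=L_cW$.
\qed

\section{Pushed wavefronts: proof of Theorem \ref{push}}\label{Spush}
We insert a pointwise bound for $\theta=1-\psi$ into \eqref{st}. As in
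\cite[Section 3]{TPT} and \cite[Section 5]{HKNTT}, the starting point is the
integrated form of the profile equations. Let
$$
m(t)=\int_{-\infty}^t\min\{1,e^{2\tau}\}\,d\tau .
$$
This function is positive and increasing, $m(t)=e^{2t}/2$ for $t\leq0$, and
$m(+\infty)=+\infty$.

\begin{lem}\label{gap}
For all $a\in\R$, $b>0$, $\ell>0$ and $\delta\in(0,1-r)$, the speed
$c=c_*(r,b,K_a)$ satisfies
\begin{equation}\label{gp}
0\leq1-\frac{c^2}{4}\leq\frac{\pi^2}{\ell^2}+\delta
+r\iint K(s,y)\min\Bigl\{1,\frac{2}{b\,\delta\,m(a-\ell-2s-y)}\Bigr\}\,dy\,ds .
\end{equation}
\end{lem}
\begin{proof}
By Theorem \ref{main}, $0<c\leq2$ and there is a monotone wavefront $(\phi,\psi)$
with speed $c$ for the kernel $K_a$. Translate it so that $\phi(0)=\delta$. Since
$\phi$ and $\psi$ are bounded, each of $\phi',\psi'$ tends to zero along some
sequence going to $-\infty$. Integration of \eqref{prof} therefore gives
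\begin{align*}
c\phi(t)-\phi'(t)&=\int_{-\infty}^t\phi\,(1-r-\phi+rK_a\star_c\psi)\,d\tau\geq0,
&& t\leq0,\\
b\int_{-\infty}^t\phi\,\theta\,d\tau&=c\psi(t)-\psi'(t)\leq2, && t\in\R .
\end{align*}
The first line shows that $\phi'\leq2\phi$ on $(-\infty,0]$. Together with the
monotonicity of $\phi$, this yields $\phi(t)\geq\delta\min\{1,e^{2t}\}$ on $\R$.
Since $\theta$ is non-increasing, the second line then gives
$b\,\delta\,m(t)\,\theta(t)\leq2$. Also $\theta\leq1$ and
$$
(K_a\star_c\theta)(-\ell)\leq\iint K(s,y)\,\theta(a-\ell-2s-y)\,dy\,ds .
$$
It remains to apply \eqref{st} with $T=0$. \qed
\end{proof}

Fix $\delta$ and $\ell$. By dominated convergence, the integral in \eqref{gp} tends
to zero as $b\to+\infty$ with $a=0$, and also as $a\to+\infty$ with $b$ fixed. Since
$\pi^2/\ell^2+\delta$ can be made arbitrarily small, both limits in Theorem
\ref{push} are equal to $2$.

For the last assertion, let $b$ be large and take $a=0$, $\delta=b^{-1/4}$,
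$\ell=(\ln b)/8$. The region $2s+y\leq\ell$ contributes at most
$4e^{4\ell}/(b\delta)=4b^{-1/4}$ to the integral. By Chebyshev's inequality, its
complement contributes $O(\ell^{-2})$. Hence
$2-c_*\leq2(1-c_*^2/4)=O((\ln b)^{-2})$. \qed

\medskip
The order $(\ln b)^{-2}$ is that of the Brunet-Derrida correction \cite{BD} for a
KPP-Fisher front with a cut-off at the level $1/b$. It is compatible with the slow
convergence found numerically in \cite[Example 13]{HKNTT}. We do not claim a matching
lower bound for $2-c_*$.

\end{document}
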